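\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Rainbow $1$-factorisations of sparse bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a regular bipartite graph whose edges have effective resistance at most $1/k$ decomposes into rainbow perfect matchings under every $\mu k$-bounded edge colouring, where $\mu>0$ is an absolute constant. The number of vertices plays no role, and colours may be replaced by forbidden edge sets of bounded size. As applications, we obtain colour bounds of optimal order for bipartite vertex-transitive graphs, for expanders of any degree and for arbitrary regular bipartite graphs.
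\end{abstract}

\section{Introduction}

A \emph{transversal} of an $n\times n$ array of symbols is a set of $n$ cells, no two of which share a row, a column or a symbol. The Ryser--Brualdi--Stein conjecture predicts that in a Latin square one can always find $n-1$ such cells, and $n$ of them if $n$ is odd. The first assertion was proved for large $n$ by Montgomery~\cite{Mon}.

An array is an edge colouring of $K_{n,n}$, and a transversal is a perfect matching that is \emph{rainbow}, meaning that its edges have distinct colours. A colouring is \emph{$\Delta$-bounded} if no colour is used more than $\Delta$ times. Two classical results show that a bound of this kind, with no local assumption, already forces transversals.

\begin{theorem}[Erd\H{o}s, Spencer~\cite{ES}]\label{thm:ES}
Every $(n-1)/16$-bounded edge colouring of $K_{n,n}$ has a rainbow perfect matching.
\end{theorem}

\begin{theorem}[Alon, Spencer, Tetali~\cite{AST}]\label{thm:AST}
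There exists $\mu>0$ such that if $n$ is a power of two, then $K_{n,n}$ decomposes into rainbow perfect matchings under every $\mu n$-bounded edge colouring.
\end{theorem}

Which graphs can take the place of $K_{n,n}$? Coulson and Perarnau~\cite{CP} extended Theorem~\ref{thm:ES}, with a smaller constant, to \emph{Dirac bipartite graphs}, those with parts of size $n$ and minimum degree at least $n/2$. Glock and Joos~\cite{GJ} treated dense super-regular pairs. Near-decompositions of dense graphs, for colourings that are also locally bounded, were found in~\cite{KKKO,MPS}. The general theorems on conflict-free matchings in~\cite{DP,GJKKL} apply to sparse hosts, but they do not cover every vertex of the host. The proofs in~\cite{ES,CP,GJ} switch a perfect matching along short alternating cycles, and a sparse graph may have no such cycles.

We show that density can be replaced by a condition on effective resistance, and that under this condition one obtains the stronger conclusion of Theorem~\ref{thm:AST}.

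\begin{definition*}
Regard each edge of a graph $G$ as a unit resistor, and let $R(e)$ be the effective resistance between the ends of the edge $e$. We say that $G$ is \emph{$k$-conducting} if $R(e)\leq 1/k$ for every $e\in E(G)$.
\end{definition*}

For connected $G$, this says that no edge lies in more than a $1/k$ fraction of the spanning trees. Our main result is the following.

\begin{theorem}\label{thm:main}
There exists $\mu>0$ such that if $G$ is a $k$-conducting regular bipartite graph, then $G$ decomposes into rainbow perfect matchings under every $\mu k$-bounded edge colouring.
\end{theorem}

The graph $K_{n,n}$ is $(n/2)$-conducting, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:AST}, for every $n$. It also applies to graphs of bounded degree and of arbitrarily large order and girth, where, as far as we know, even the existence of one rainbow perfect matching is new. In Section~\ref{sec:appl} we deduce the following for simple $d$-regular bipartite graphs $G$ with parts of size $n$.
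\begin{itemize}
\item If $G$ is vertex-transitive (a hypercube or any bipartite Cayley graph, for instance) or an expander, then $G$ decomposes into rainbow perfect matchings under every $\mu d$-bounded colouring.
\item With no further assumption, $G$ has $0.99d$ edge-disjoint rainbow perfect matchings under every $(\mu d^2/n)$-bounded colouring.
\end{itemize}
Both bounds are of optimal order. Edge-connectivity cannot replace resistance: there are regular bipartite graphs of arbitrarily large edge-connectivity with $2$-bounded colourings that admit no rainbow perfect matching (Proposition~\ref{prop:conn}).

As in~\cite{AST}, and in Alon's work on the strong chromatic number~\cite{Alon}, we halve the edge set repeatedly. The difficulty is that both halves must be exactly regular. In a sparse graph this ties together edges that are far apart, so the local lemma does not apply to the split. We set aside a thin subgraph $H$ and represent every other edge by the electrical flow through $H$ between its ends. Small resistance means that these flows are short vectors. A recent theorem of Akbas and Sra~\cite{AS}, which combines the Kadison--Singer theorem~\cite{MSS} with the solution of the Koml\'os conjecture~\cite{GFL}, lets us balance the flows, the Laplacian and the colours at the same time. The edges of $H$ then repair the degrees.

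\medskip

The proof handles more general constraints. A \emph{system of conflicts of rank $r$} is a family $\cF$ of subsets of $E(G)$, called \emph{conflicts}, each of size between $2$ and $r$. It is \emph{$\Delta$-bounded} if, for every $j$, each edge lies in at most $\Delta^{j-1}$ conflicts of size $j$. A subgraph is \emph{conflict-free}, or \emph{$\cF$-free}, if it contains no member of $\cF$. We write $L_G$ for the Laplacian of $G$, and $M=(1\pm\eta)L$ for $(1-\eta)L\preceq M\preceq(1+\eta)L$ in the positive semidefinite order.

\begin{theorem}\label{thm:conflicts}
For all $r\geq2$ and $0<\eta\leq1$ there exists $\mu>0$ such that the following holds. Let $G$ be a $k$-conducting regular bipartite graph with a $\mu k$-bounded system of conflicts of rank $r$. Then $G$ decomposes into conflict-free regular spanning subgraphs $G_1,\dots,G_m$, for some $m$, such that $mL_{G_i}=(1\pm\eta)L_G$ for every $i$. In particular, $G$ decomposes into conflict-free perfect matchings.
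\end{theorem}

Coulson and Perarnau conjectured that their theorem holds for conflicts of size two, and proposed to extend it to the larger conflicts studied in $K_{n,n}$ by Lu and Sz\'ekely~\cite{LS}. Corollary~\ref{cor:dirac} does this for bounded systems of any fixed rank.

Section~\ref{sec:sign} develops the signing tools. In Section~\ref{sec:halve} we use them to reduce the number of conflicts at each edge, and in Section~\ref{sec:pairs} to destroy the conflicts that remain. Section~\ref{sec:final} combines the two steps. Section~\ref{sec:appl} contains the applications, including two to non-bipartite graphs, and Section~\ref{sec:rem} lists some open problems.

\section{Signing the edges}\label{sec:sign}

Graphs are finite and loopless, and may have parallel edges unless they are called simple. We identify a spanning subgraph with its edge set. We write $\alpha\ll\beta$ when $\alpha$ is sufficiently small in terms of $\beta$. The Euclidean norm is $|\cdot|$ and the operator norm is $\|\cdot\|$.

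Fix an orientation of $G=(V,E)$. If $G$ is bipartite with parts $A$ and $B$, we orient every edge from $A$ to $B$. For an edge $e$ directed from $u$ to $v$, put $b_e=\one_u-\one_v\in\bR^V$. For $S\subseteq E$ let $L_S=\sum_{e\in S}b_eb_e^T$, and write $L=L_E$. Then $R(e)=b_e^TL^{-1}b_e$, where the inverse is taken on the image of $L$. By Thomson's principle, $R(e)$ is also the least value of $|f|^2$ over unit flows $f$ between the ends of $e$.

The graph $G$ is $k$-conducting if and only if $k\,b_eb_e^T\preceq L$ for all $e$. This has two consequences.
\begin{itemize}
\item[(C1)] If $G$ is $d$-regular and $k$-conducting, with $d\geq1$, then $k\leq d$.
\item[(C2)] If $G$ is $k$-conducting and $S\subseteq E$ satisfies $L_S\succeq\theta L$, then $S$ is $\theta k$-conducting.
\end{itemize}
On the image of $L$, define
$$
U_e=L^{-1/2}b_eb_e^TL^{-1/2}\qquad\text{and}\qquad U(S)=\sum_{e\in S}U_e=L^{-1/2}L_SL^{-1/2}.
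$$
The matrices $U_e$ are positive semidefinite, $U(E)=I$ and $\tr U_e=R(e)$.

Our main external tool is the following theorem, from a preprint of September 2026. The original statement also allows a change of orthonormal basis.

\begin{theorem}[Akbas, Sra~{\cite[Corollary 4.2]{AS}}]\label{thm:AS}
There is an absolute constant $K_0$ with the following property. Let $M_1,\dots,M_m$ be real symmetric matrices of the same size, and let $M_i^\circ$ be obtained from $M_i$ by setting the diagonal to zero. Then there are signs $s_i\in\{-1,1\}$ such that
$$
\Big\|\sum_i s_iM_i\Big\|\leq K_0\Big(\max_i\tr M_i^2+\Big\|\sum_i(M_i^\circ)^2\Big\|\Big)^{1/2}.
$$
\end{theorem}

We use it only in the following form.

\begin{lemma}\label{lem:sign}
There is an absolute constant $K$ with the following property. Let $0<\eps\leq1$ and $\alpha,\beta>0$. Let $P_1,\dots,P_m$ be positive semidefinite matrices with $\sum_iP_i\preceq I$ and $\tr P_i\leq\eps$, and let $x_i$ and $y_i$ be vectors with $|x_i|\leq\alpha$ and $|y_i|\leq\beta$.
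\begin{itemize}
\item[(i)] If $Q_1,\dots,Q_m$ are symmetric and $-P_i\preceq Q_i\preceq P_i$, then there are signs $s_i$ with
$$
\Big\|\sum_is_iQ_i\Big\|\leq K\sqrt\eps,\qquad \Big\|\sum_is_ix_i\Big\|_\infty\leq K\alpha,\qquad\Big\|\sum_is_iy_i\Big\|_\infty\leq K\beta.
$$
\item[(ii)] If $\delta\leq1$ is a power of two, then there is $H\subseteq[m]$ with
$$
\Big\|\sum_{i\in H}P_i-\delta\sum_{i}P_i\Big\|\leq K\sqrt\eps,\qquad\Big\|\sum_{i\in H}x_i-\delta\sum_ix_i\Big\|_\infty\leq K\alpha.
$$
\end{itemize}
\end{lemma}

\begin{proof}
We can write $Q_i=P_i^{1/2}T_iP_i^{1/2}$ with $T_i$ symmetric and $\|T_i\|\leq1$, so $Q_i^2\preceq\|P_i\|P_i\preceq\eps P_i$. Hence $\tr Q_i^2\leq\eps$ and $\sum_iQ_i^2\preceq\eps I$. Let $D_i$ be the diagonal part of $Q_i$. Each diagonal entry of $D_i^2$ is at most the corresponding entry of $Q_i^2$, so $\sum_iD_i^2\preceq\eps I$. Since $(Q_i-D_i)^2\preceq2Q_i^2+2D_i^2$, we get $\sum_i(Q_i^\circ)^2\preceq4\eps I$. Now apply Theorem~\ref{thm:AS} to
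$$
M_i=\eps^{-1/2}Q_i\oplus\diag(x_i/\alpha)\oplus\diag(y_i/\beta).
$$
This gives (i) with $K=\sqrt7K_0$.

For (ii), apply (i) with $Q_i=P_i$ and keep the indices of positive sign. Repeat this on the kept indices, $\log_2(1/\delta)$ times in all. Each round halves the previous errors and adds at most $K\sqrt\eps/2$ and $K\alpha/2$ to them, respectively.
\end{proof}

The next lemma turns an approximate balance into an exact one. Suppose that $G$ is $k$-conducting and that $H\subseteq E$ satisfies $L_H\succeq\theta L$ for some $\theta>0$. For $e\in E$, let $f_e\in\bR^H$ be the unit electrical flow in $H$ between the ends of $e$, given by $f_e(h)=b_h^TL_H^{-1}b_e$. Then
\begin{equation}\label{eq:flow}
\sum_{h\in H}f_e(h)b_h=b_e\qquad\text{and}\qquad|f_e|^2=b_e^TL_H^{-1}b_e\leq\frac1{\theta k}.
\end{equation}

\begin{lemma}\label{lem:route}
In this setting, let $(s_e)_{e\in E\sm H}$ be signs with $\|\sum_{e\notin H}s_ef_e\|_\infty\leq1/2$.
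\begin{itemize}
\item[(i)] If $G$ is regular and bipartite and $\theta k\geq2$, then the signs extend to $E$ so that the positive edges and the negative edges both form regular spanning subgraphs.
\item[(ii)] If all degrees of $G$ are even, then the signs extend to $E$ so that $\sum_{e\in E}s_eb_e=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), if the degree $d$ is odd, let $z=\one_A-\one_B=\frac1d\sum_{e\in E}b_e$. In all other cases let $z=0$. It suffices to extend the signs so that $\sum_{e\in E}s_eb_e=z$.

For $X\subseteq V$, the number of edges of $H$ between $X$ and $V\sm X$ is $\one_X^TL_H\one_X\geq\theta\, e_G(X,V\sm X)$. When $z\neq0$ we have $\theta d\geq2$, by (C1). So in all cases
$$
\Big|\sum_{v\in X}z(v)\Big|\leq\frac12\,e_H(X,V\sm X).
$$
By the max-flow min-cut theorem, there is $y'\in[-1/2,1/2]^H$ with $\sum_hy'(h)b_h=z$. Put $y=y'-\sum_{e\notin H}s_ef_e\in[-1,1]^H$. By~\eqref{eq:flow}, the vector $x=(\one+y)/2\in[0,1]^H$ solves
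$$
\sum_{h\in H}x(h)b_h=\frac12\Big(z-\sum_{e\notin H}s_eb_e+\sum_{h\in H}b_h\Big).
$$
The right-hand side is integral, because $z(v)\equiv\deg_G(v)\pmod2$ for every $v$. The incidence matrix of a directed graph is totally unimodular, so there is also a solution $x\in\{0,1\}^H$. Set $s_h=2x(h)-1$.
\end{proof}

\section{Halving the conflicts}\label{sec:halve}

For a system of conflicts $\cF$ and $0<\eps<1$, the \emph{$\eps$-load} of an edge $g$ is
$$
\sum_{F\in\cF:\,g\in F}\eps^{|F|-1}.
$$
If the edges were split at random into two parts, then the expected $2\eps$-load of $g$ inside its own part would equal its present $\eps$-load. We show that this can be nearly achieved for all edges at once, with both parts regular.

\begin{lemma}\label{lem:halve}
Suppose that $\eps\ll1/r$ and $D\leq2$. Let $G=(V,E)$ be a $(1/\eps)$-conducting regular bipartite graph, and let $\cF$ be a system of conflicts of rank $r$ in which all $\eps$-loads are at most $D$. Then $E$ can be partitioned into regular spanning subgraphs $E_+$ and $E_-$, carrying systems of conflicts $\cF_+$ and $\cF_-$ of rank $r$, such that for each sign $\sigma$:
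\begin{itemize}
\item[(H1)] $2L_{E_\sigma}=(1\pm\eps^{1/5})L$;
\item[(H2)] all $2\eps$-loads in $\cF_\sigma$ are at most $D+\eps^{1/5}$;
\item[(H3)] every $\cF_\sigma$-free subset of $E_\sigma$ is $\cF$-free.
\end{itemize}
\end{lemma}

\begin{proof}
Implicit constants depend only on $r$. For distinct edges $e$ and $g$, let
$$
w(e,g)=\sum_{F\in\cF:\,e,g\in F}\eps^{|F|-1},
$$
and let $w(g,g)=0$.

\medskip\noindent\emph{Removing heavy pairs.}
If $w(e,g)>\eps$, then at least two conflicts contain $\{e,g\}$. Replace all of them by the single conflict $\{e,g\}$. No load increases, and a set that is conflict-free afterwards was conflict-free before. The number of conflicts decreases, so after finitely many replacements we may assume that $w(e,g)\leq\eps$ for all $e$ and $g$. Writing $w_e=(w(e,g))_{g\in E}$, we then have
\begin{equation}\label{eq:w}
\sum_gw(e,g)\leq2r\qquad\text{and}\qquad|w_e|^2\leq2r\eps\qquad\text{for every }e.
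\end{equation}
We will take $\cF_\sigma=\{F\in\cF:F\subseteq E_\sigma\}$, so that (H3) holds.

\medskip\noindent\emph{Reserving a thin subgraph.}
Let $\delta$ be the power of two with $\eps^{1/4}\leq\delta<2\eps^{1/4}$. Apply Lemma~\ref{lem:sign}(ii) to the matrices $U_e$ and the vectors $w_e$. By~\eqref{eq:w} and the symmetry of $w$, we obtain $H\subseteq E$ with
\begin{equation}\label{eq:H}
\frac\delta2I\preceq U(H)\preceq2\delta I\qquad\text{and}\qquad\sum_{e\in H}w(e,g)=O(\eps^{1/4})\quad\text{for every }g\in E.
\end{equation}
Let $f_e$ be the electrical flows in $H$. By~\eqref{eq:flow}, $|f_e|^2\leq2\eps/\delta\leq2\eps^{3/4}$.

\medskip\noindent\emph{Making the loads linear.}
The new loads are polynomials in the signs. We divide the edges into $t=\lceil\eps^{-1/4}\rceil$ classes so that these polynomials are almost linear in the signs of each class.

Assign the edges to classes independently and uniformly at random. Let $Y_g$ be the sum of $\eps^{|F|-1}$ over the conflicts $F\ni g$ for which two edges of $F\sm\{g\}$ are in the same class. Then $\bE(Y_g)\leq r^2/t$, and moving the edge $e$ to another class changes $Y_g$ by at most $w(e,g)$. By McDiarmid's inequality and~\eqref{eq:w},
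$$
\bP\big(Y_g>r^2/t+\eps^{1/4}\big)\leq\exp(-\eps^{-1/2}/r).
$$
Each edge lies in at most $2\eps^{1-r}$ conflicts, so each of these events is mutually independent of all but at most $(2r\eps^{1-r})^2$ of the others. By the Lov\'asz Local Lemma, we may fix the classes so that $Y_g=O(\eps^{1/4})$ for every $g$.

Call a conflict $F\ni g$ \emph{good for $g$} if the edges of $F\sm\{g\}$ lie outside $H$ and in distinct classes. By~\eqref{eq:H},
\begin{equation}\label{eq:bad}
\sum_{F\ni g,\ F\text{ not good for }g}\eps^{|F|-1}\leq Y_g+\sum_{e\in H}w(e,g)=O(\eps^{1/4}).
\end{equation}

\medskip\noindent\emph{Choosing the signs.}
For $g\in E$, a sign $\sigma$ and $s\in\{-1,0,1\}^{E\sm H}$, define
$$
\Phi_{g,\sigma}(s)=\sum_{F\text{ good for }g}\eps^{|F|-1}\prod_{e\in F\sm\{g\}}(1+\sigma s_e).
$$
We start from $s=0$, where $\Phi_{g,\sigma}\leq D$, and sign the edges of $E\sm H$ one class at a time.

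Let $S$ be the set of edges of the current class that lie outside $H$. If $F$ is good for $g$, then $F\sm\{g\}$ has at most one edge in $S$. Hence signing $S$ changes $\Phi_{g,\sigma}$ by $\sum_{e\in S}s_ex_e(g,\sigma)$, where the coefficients $x_e(g,\sigma)$ depend only on the signs already chosen and have absolute value at most $2^rw(e,g)$. By~\eqref{eq:w}, $|x_e|=O(\eps^{1/2})$. We sign $S$ by Lemma~\ref{lem:sign}(i), applied with $P_e=Q_e=U_e$ and the vectors $x_e$ and $f_e$. The three errors are $O(\eps^{1/2})$, $O(\eps^{1/2})$ and $O(\eps^{3/8})$. Summing over the $t$ classes, we end with
\begin{equation}\label{eq:signs}
\Big\|\sum_{e\notin H}s_eU_e\Big\|=O(\eps^{1/4}),\qquad\Phi_{g,\sigma}(s)\leq D+O(\eps^{1/4}),\qquad\Big\|\sum_{e\notin H}s_ef_e\Big\|_\infty=O(\eps^{1/8}).
\end{equation}

Since $\eps$ is small, the last quantity is at most $1/2$, and $\delta/(2\eps)\geq2$. By Lemma~\ref{lem:route}(i), the signs extend to $H$ so that the two sign classes $E_+$ and $E_-$ are regular. Whatever the signs on $H$ are, $\|\sum_{h\in H}s_hU_h\|\leq\|U(H)\|\leq2\delta$. Therefore
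$$
\|2U(E_\sigma)-I\|=\Big\|\sum_{e\in E}s_eU_e\Big\|=O(\eps^{1/4}),
$$
which gives (H1). Finally, by~\eqref{eq:bad} and~\eqref{eq:signs}, the $2\eps$-load in $\cF_\sigma$ of an edge $g\in E_\sigma$ is
$$
\sum_{F\in\cF:\,g\in F}\eps^{|F|-1}\prod_{e\in F\sm\{g\}}(1+\sigma s_e)\leq\Phi_{g,\sigma}(s)+O(\eps^{1/4})\leq D+O(\eps^{1/4}).
$$
This gives (H2).
\end{proof}

\section{Separating pairs}\label{sec:pairs}

Lemma~\ref{lem:halve} can be iterated until $\eps$ is a small constant. At that point each edge lies in a bounded number of conflicts, but this number need not be zero. We remove the remaining conflicts by prescribing pairs of edges that must go to different parts.

\begin{lemma}\label{lem:pairs}
Suppose that $1/k\ll1$. Let $G=(V,E)$ be a $k$-conducting regular bipartite graph and let $\cP$ be a family of pairwise disjoint pairs of edges. Then $E$ can be partitioned into regular spanning subgraphs $E_1,\dots,E_4$ such that $4L_{E_i}=(1\pm k^{-1/5})L$ and no $E_i$ contains a pair from $\cP$.
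\end{lemma}

\begin{proof}
A \emph{block} is either a pair from $\cP$ or a single edge that is in no pair. The blocks partition $E$.

\begin{claim}
Let $W$ be a union of blocks with $U(W)\succeq\frac34I$. Then there are a union of blocks $H\subseteq W$ with $\|U(H)\|=O(k^{-1/4})$, and a partition of $E$ into regular spanning subgraphs $E_+$ and $E_-$, such that $\|2U(E_\pm)-I\|=O(k^{-1/4})$ and every pair from $\cP$ outside $H$ is separated.
\end{claim}

\begin{proof}
Let $\delta$ be the power of two with $k^{-1/4}\leq\delta<2k^{-1/4}$. Apply Lemma~\ref{lem:sign}(ii), with $\eps=2/k$, to the matrices $U(Z)$ of the blocks $Z\subseteq W$. This gives a union of blocks $H\subseteq W$ with $\frac\delta2I\preceq U(H)\preceq2\delta I$. The electrical flows in $H$ satisfy $|f_e|=O(k^{-3/8})$.

Next apply Lemma~\ref{lem:sign}(i) to the blocks $Z$ outside $H$, with $P_Z=U(Z)$. For $Z=\{e\}$ we use the matrix $U_e$ and the vector $f_e$. For $Z=\{e,g\}$ we use $U_e-U_g$ and $f_e-f_g$. Give $e$ the sign of its block, and in the second case give $g$ the opposite sign. Then
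$$
\Big\|\sum_{e\notin H}s_eU_e\Big\|=O(k^{-1/2})\qquad\text{and}\qquad\Big\|\sum_{e\notin H}s_ef_e\Big\|_\infty=O(k^{-3/8}).
$$
Extend the signs to $H$ by Lemma~\ref{lem:route}(i). The edges of $H$ contribute at most $2\delta$ to $\|\sum_{e\in E}s_eU_e\|$, and the claim follows.
\end{proof}

Apply the claim with $W=E$, and fix a sign $\sigma$. We have $L_{E_\sigma}\succeq L/3$, so $E_\sigma$ is $(k/3)$-conducting. Every pair from $\cP$ contained in $E_\sigma$ lies in $H$, and $L_{H\cap E_\sigma}\preceq O(k^{-1/4})L\preceq\frac14L_{E_\sigma}$. We may therefore apply the claim again, to the graph $E_\sigma$, the pairs that it contains, and $W=E_\sigma\sm H$. This $W$ contains no pair, so the second split separates all the remaining pairs. The four parts obtained in this way are as required.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:conflicts}}\label{sec:final}

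\begin{proof}[Proof of Theorem~\ref{thm:conflicts}]
Suppose that $\mu\ll\eps_*\ll\eta,1/r$. If $\mu k<1$, then there are no conflicts and we take $m=1$. Otherwise put $\eps_j=2^j/(2\mu k)$. Then $\eps_0\leq1/2$, and all $\eps_0$-loads are at most $\sum_{i\geq1}(\mu k\eps_0)^i=1$.

Let $J\geq0$ be the least integer with $\eps_J>\eps_*$, and note that $\eps_J\leq1/2$. For $j=0,\dots,J-1$ we split each of the $2^j$ current parts by Lemma~\ref{lem:halve} with $\eps=\eps_j$. To see that this is possible, observe that $\sum_{j<J}\eps_j^{1/5}\leq8\eps_*^{1/5}$. So by (H1) and (H2), after $j$ rounds every part $S$ satisfies
$$
2^jL_S=(1\pm\eta/3)L
$$
and carries a system of conflicts whose $\eps_j$-loads are at most $2$. By (C2), $S$ is $k_j$-conducting, where $k_j=2^{-j-1}k=1/(4\mu\eps_j)\geq1/\eps_j$. Thus the hypotheses of the lemma hold in every round.

After $J$ rounds, every part $S$ is $1/(2\mu)$-conducting, and each of its edges lies in at most $\Delta=\lfloor2\eps_*^{1-r}\rfloor$ conflicts of the system on $S$. Choose a pair of edges inside each of these conflicts. The chosen pairs form a graph with vertex set $S$ and maximum degree at most $\Delta$, so they can be divided greedily into $2\Delta$ families of disjoint pairs. Take these families in turn, and each time split all current parts of $S$ by Lemma~\ref{lem:pairs}, using the pairs of the family that they contain.

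Throughout this process the parts are $5^{-2\Delta}/(2\mu)$-conducting. Since $\Delta$ depends only on $\eps_*$ and $r$, this quantity is as large as we wish. Hence Lemma~\ref{lem:pairs} always applies, and the errors in these $2\Delta$ rounds multiply to a factor $1\pm\eta/3$.

We end with $m=2^J4^{2\Delta}$ regular spanning subgraphs $G_i$ satisfying $mL_{G_i}=(1\pm\eta)L$. None of them contains a chosen pair, so by (H3) none contains a conflict of the original system. By K\H{o}nig's theorem, each $G_i$ decomposes into perfect matchings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pairs of edges of the same colour form a $\mu k$-bounded system of conflicts of rank $2$. Apply Theorem~\ref{thm:conflicts} with $r=2$ and $\eta=1$.
\end{proof}

A connected $k$-conducting graph is $k$-edge-connected. We now show that the latter property is not enough. The construction places dyadic intervals over a thick path, in the spirit of an example of Anari and Oveis Gharan~\cite{AO} concerning spectrally thin trees.

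\begin{proposition}\label{prop:conn}
For every $d\geq3$ there is a simple $d$-regular $(d-1)$-edge-connected bipartite graph with a $2$-bounded edge colouring that has no rainbow perfect matching.
\end{proposition}

\begin{proof}
Let $N=2^{2d}$. We first define a directed multigraph on $\{0,\dots,N\}\cup\{s,t\}$. For each dyadic interval $[x,y]=[i2^j,(i+1)2^j]\subseteq[0,N]$ with $0\leq j<2d$, add an arc from $x$ to $y$. Add $d$ arcs from $x+1$ to $x$ for each $0\leq x<N$, as well as $d$ arcs from $s$ to $0$ and $d$ arcs from $N$ to $t$. Each $x\in\{0,\dots,N\}$ has equal indegree and outdegree, say $m_x$, and $m_x\leq3d$.

Replace each such $x$ by a gadget with vertices $a_1,\dots,a_{3d}$ and $b_1,\dots,b_{3d}$. Its edges are $a_ib_{i+j}$ for all $i$ and $1\leq j\leq d-1$, with indices modulo $3d$, and $a_ib_i$ for $i>m_x$. Attach the arcs leaving $x$ to $a_1,\dots,a_{m_x}$ and the arcs entering $x$ to $b_1,\dots,b_{m_x}$, one to each vertex, and forget the directions. The resulting graph is simple, bipartite and $d$-regular. Each gadget has a connected vertex-transitive $(d-1)$-regular spanning subgraph, and so is $(d-1)$-edge-connected (see~\cite[Chapter 3]{GR}). Consecutive gadgets are joined by at least $d$ edges, and $s$ and $t$ have degree $d$, so the whole graph is $(d-1)$-edge-connected.

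Call two dyadic intervals \emph{siblings} if they are the two halves of a dyadic interval. Give the edges of each pair of siblings a common colour, and give every other edge its own colour.

Consider a perfect matching. It uses one arc leaving $s$, and at each gadget it uses as many entering arcs as leaving arcs. Hence, for each $x<N$, it uses an arc from $\{0,\dots,x\}$ to $\{x+1,\dots,N\}$. The maximal intervals that it uses therefore tile $[0,N]$. The sibling of a shortest tile is a union of tiles, so it is itself a tile, and the matching is not rainbow.
\end{proof}

Replacing each edge of this graph by $k$ parallel edges of the same colour gives a $k$-conducting graph with a $2k$-bounded colouring and no rainbow perfect matching. So the bound in Theorem~\ref{thm:main} has the right order even when the degree and the edge-connectivity are much larger than $k$.

\section{Applications}\label{sec:appl}

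\subsection{Transitive graphs and expanders}

The following resistance estimate is presumably known. We include its short proof.

\begin{lemma}\label{lem:trans}
Every simple $d$-regular vertex-transitive graph is $(d/12)$-conducting.
\end{lemma}

\begin{proof}
Suppose that the graph has $N$ vertices. Expand $R(e)=b_e^TL^{-1}b_e$ in an orthonormal eigenbasis of $L$. The eigenvalues that are at least $d/2$ contribute at most $2|b_e|^2/d=4/d$. Let $R'(e)$ be the contribution of the eigenvalues in $(0,d/2)$. Then $\sum_eR'(e)$ is the number of these eigenvalues. This number is at most $4N/d$, since the squares of the adjacency eigenvalues sum to $Nd$. The function $R'$ is invariant under automorphisms, and every edge orbit has at least $N/2$ edges. Hence $R'(e)\leq8/d$.
\end{proof}

If all non-zero eigenvalues of $L$ are at least $\gamma d$, then $R(e)\leq2/(\gamma d)$ for every edge. Theorem~\ref{thm:conflicts} thus gives the following.

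\begin{corollary}\label{cor:trans}
For all $r\geq2$ and $\gamma>0$ there exists $\mu>0$ such that the following holds. Let $G$ be a simple $d$-regular bipartite graph that is vertex-transitive, or whose non-zero Laplacian eigenvalues are at least $\gamma d$. Then, for every $\mu d$-bounded system of conflicts of rank $r$, the graph $G$ decomposes into conflict-free perfect matchings.
\end{corollary}

The order of the bound is optimal. If the $2d$ edges at two vertices on the same side share a colour, then there is no rainbow perfect matching.

\subsection{Arbitrary regular graphs and Dirac graphs}

\begin{theorem}\label{thm:regular}
For all $r\geq2$ and $\eta>0$ there exists $\mu>0$ such that the following holds. Let $G$ be a simple $d$-regular bipartite graph with parts of size $n$. Then, for every $(\mu d^2/n)$-bounded system of conflicts of rank $r$, the graph $G$ has at least $(1-\eta)d$ edge-disjoint conflict-free perfect matchings.
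\end{theorem}

The order $d^2/n$ cannot be improved. Given $1\leq t\leq d$, take $t$ copies of $K_{d,d}$ and delete from each a matching of size at most $\lceil d/t\rceil$, deleting $d$ edges in total. Add one vertex to each side and join it to the $d$ deficient vertices on the other side. The graph is $d$-regular with $n=td+1$, and every perfect matching sends the two new vertices into the same copy. Give colour $i$ to the edges joining the new vertices to the $i$-th copy, and new distinct colours to all other edges. This colouring is $2\lceil d/t\rceil$-bounded and has no rainbow perfect matching.

Theorem~\ref{thm:regular} follows at once from Theorem~\ref{thm:conflicts} and the next lemma.

\begin{lemma}\label{lem:subgraph}
Suppose that $c\ll\eta\leq1/2$. Every simple $d$-regular bipartite graph with parts of size $n$ has a $(cd^2/n)$-conducting regular spanning subgraph of degree at least $(1-\eta)d$.
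\end{lemma}

\begin{proof}
We use the following consequence of the main theorem of Alev, Anari, Lau and Oveis Gharan~\cite{AALO}. There is an absolute constant $C$ such that every graph $J$ with an edge has a connected subgraph $J'$ with an edge, in which the effective resistance between any two vertices is at most $C|V(J)|/|E(J)|$.

Let $k=cd^2/n$. Every graph is $1$-conducting, so we may assume that $k>1$. Then $d\geq d^2/n>1/c$ is large. Fix a decomposition into perfect matchings. As long as the current graph has an edge of resistance greater than $1/k$, delete the matching that contains it. Suppose for a contradiction that this can be done $m=\lfloor\eta d\rfloor$ times, for the edges $e_1,\dots,e_m$ in this order. Let $G_0$ be the remaining graph, which is regular of degree $d_0\geq d/2$. Deleting edges does not decrease resistances, so
\begin{equation}\label{eq:high}
e_i\text{ has resistance greater than }1/k\text{ in }G_0\cup\{e_i,\dots,e_m\}.
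\end{equation}

Put $\ell=\lfloor d_0^2/(256n)\rfloor$ and $q=\lfloor md_0/(32n)\rfloor$, both of which are large. An \emph{end} is a pair $(i,v)$ with $v\in e_i$. We form disjoint groups of $q$ ends. Each group $X$ has its own vertex $z_X$, its \emph{hub}, and each vertex $v$ that occurs in $X$ is given $\ell$ paths of length two from $v$ to $z_X$ in $G_0$. We require that no vertex uses the same first edge for two groups. There can be at most $2m/q\leq128n/d_0\leq\min\{d_0/4,\,d_0/(2\ell)\}$ groups.

We claim that a new group can be formed while more than $m/2$ ends are ungrouped. The vertex $v$ of such an end has at least $d_0/2$ unused first edges. Each of them extends to at least $d_0/2$ paths of length two that do not finish at an existing hub. Among these $d_0^2/4$ or more paths, at most $n\ell\leq d_0^2/8$ finish at vertices reached fewer than $\ell$ times, and no vertex is reached more than $d_0$ times. So at least $d_0/8$ vertices can serve as a new hub for $v$. By averaging, some vertex can serve for at least $(m/2)(d_0/8)/(2n)\geq q$ ungrouped ends, as claimed.

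Continue until at most $m/2$ ends are ungrouped. Let $J$ be the graph whose vertices are the groups and whose edges are the $e_i$ with both ends grouped. It has no loops, since a group lies on one side of $G_0$. It has maximum degree at most $q$, and $|V(J)|/|E(J)|\leq4/q$. Take $J'$ as above, and let $e_i=ab$ be its edge of least index. There is a unit flow $f$ in $J'$ from the group of $(i,a)$ to the group of $(i,b)$ with $|f|^2\leq4C/q$.

We lift $f$ to a unit flow from $a$ to $b$ in $G_0\cup\{e_i,\dots,e_m\}$. Keep its values on the edges $e_j$. At each end $(j,v)$ of an edge of $J'$, carry the amount $|f(e_j)|$ between $v$ and the hub of that end, spread evenly over the $\ell$ given paths. In the same way, carry one unit from $a$ to the hub of $(i,a)$, and one unit from the hub of $(i,b)$ to $b$. The flow added for a group $X$ has squared norm at most
$$
\frac2\ell\Big(\tau_X+\sum_{h\ni X}|f(h)|\Big)^2\leq\frac4\ell\Big(\tau_X+q\sum_{h\ni X}f(h)^2\Big),
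$$
where the sums run over the edges of $J'$ at $X$, and $\tau_X$ is $1$ for the two terminal groups and $0$ otherwise. An edge of $G_0$ is used by at most four groups, namely as a first edge from either of its vertices or as a last edge into either of them. The lifted flow therefore has squared norm at most
$$
|f|^2+\frac{16}\ell\big(2+2q|f|^2\big)=O\Big(\frac1q+\frac1\ell\Big)=O\Big(\frac n{\eta d^2}\Big).
$$
This is less than $1/k$ because $c\ll\eta$, which contradicts~\eqref{eq:high} by Thomson's principle.
\end{proof}

Csaba~\cite{Csaba} proved that every simple Dirac bipartite graph with parts of size $n$ has an $\lfloor n/4\rfloor$-regular spanning subgraph. Applying Theorem~\ref{thm:regular} to this subgraph, we obtain the following strengthening of the main theorem of~\cite{CP}.

\begin{corollary}\label{cor:dirac}
For all $r\geq2$ and $\eta>0$ there exist $\mu>0$ and $n_0$ such that the following holds for $n\geq n_0$. Every simple Dirac bipartite graph with parts of size $n$, with any $\mu n$-bounded system of conflicts of rank $r$, has at least $(1/4-\eta)n$ edge-disjoint conflict-free perfect matchings.
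\end{corollary}

\subsection{Non-bipartite graphs}

The \emph{double cover} $\widetilde G$ of a graph $G$ has two copies $v_A$ and $v_B$ of each vertex $v$. An edge $e$ directed from $u$ to $v$ has the two lifts $e^+=u_Av_B$ and $e^-=v_Au_B$. If $\widetilde\phi$ is the function on $V(\widetilde G)$ that equals $\phi\in\bR^{V(G)}$ on both copies, then
\begin{equation}\label{eq:cover}
(b_{e^+}^T\widetilde\phi)^2=(b_{e^-}^T\widetilde\phi)^2=(b_e^T\phi)^2.
\end{equation}
Our first result here is a conflict-free version of Petersen's $2$-factor theorem. By Lemma~\ref{lem:trans}, it applies with $k=d/12$ to every simple vertex-transitive graph of even degree $d$.

\begin{theorem}\label{thm:two}
For every $r\geq2$ there exists $\mu>0$ such that the following holds. Let $G$ be a simple regular graph of even degree whose double cover is $k$-conducting. Then, for every $\mu k$-bounded system of conflicts of rank $r$, the graph $G$ decomposes into conflict-free $2$-factors.
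\end{theorem}

\begin{proof}
If $\mu k<1$, this is Petersen's theorem, so we may assume that $k$ is large. By~\eqref{eq:cover}, $G$ is $(k/2)$-conducting. Form the matrices $U_{e^+}$ and $U_{e^-}$ in $\widetilde G$, and put $P_e=U_{e^+}+U_{e^-}$ and $Q_e=U_{e^+}-U_{e^-}$. Let $\delta$ be the power of two with $k^{-1/4}\leq\delta<2k^{-1/4}$. Lemma~\ref{lem:sign}(ii) gives $H\subseteq E(G)$ with $\frac\delta2I\preceq\sum_{e\in H}P_e\preceq2\delta I$. By~\eqref{eq:cover}, $L_H\succeq\frac\delta2L_G$, so the electrical flows in $H$ satisfy $|f_e|=O(k^{-3/8})$.

Sign the edges outside $H$ by Lemma~\ref{lem:sign}(i), using $Q_e$ and $f_e$, and extend the signs by Lemma~\ref{lem:route}(ii). Then $\sum_es_eb_e=0$ and $\|\sum_es_eQ_e\|=O(k^{-1/4})$. Let $G'\subseteq\widetilde G$ consist of the lifts $e^{s_e}$. The first condition says that $G'$ is regular. The second gives $L_{G'}\succeq\frac13L_{\widetilde G}$, so $G'$ is $(k/3)$-conducting. The edges of $G'$ correspond bijectively to those of $G$, and a perfect matching of $G'$ corresponds to a $2$-factor of $G$. Apply Theorem~\ref{thm:conflicts} to $G'$.
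\end{proof}

The spectral conclusion of Theorem~\ref{thm:conflicts} also yields Hamilton cycles. An \emph{$(n,d,\lambda)$-graph} is a simple $d$-regular graph on $n$ vertices, with $d\geq1$, in which all adjacency eigenvalues but the largest have absolute value at most $\lambda$. Krivelevich, Lee and Sudakov~\cite{KLS} proved results of the following kind, for conflicts of size two, in random graphs of superlogarithmic degree. Here the degree may be constant.

\begin{theorem}\label{thm:ham}
For every $r\geq2$ there exists $\mu>0$ such that every $(n,d,\lambda)$-graph with $\lambda\leq\mu d$, with any $\mu d$-bounded system of conflicts of rank $r$, has a conflict-free Hamilton cycle.
\end{theorem}

\begin{proof}
Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} proved that, for some constant $C\geq2$, a graph on $n\geq3$ vertices is Hamiltonian if it has the following two properties:
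\begin{itemize}
\item[(E1)] every set $X$ with $|X|<n/(2C)$ has at least $C|X|$ neighbours outside $X$;
\item[(E2)] any two disjoint sets of size at least $n/(2C)$ are joined by an edge.
\end{itemize}
Let $\eta=1/(24C)$ and suppose that $\mu\ll\eta,1/r$. Let $G$ be the given graph. As $\lambda\geq1$, we have $n>1/\mu$.

The non-zero Laplacian eigenvalues of $\widetilde G$ are at least $d/2$, so $\widetilde G$ is $(d/4)$-conducting. Lift each conflict in all possible ways, by choosing one lift of each of its edges. The lifted system is $2\mu d$-bounded. Take one of the $m$ subgraphs given by Theorem~\ref{thm:conflicts} and project it to a multigraph $G'$ on $V(G)$. The underlying graph of $G'$ is a conflict-free subgraph of $G$, and $mL_{G'}=(1\pm\eta)\,2L_G$ by~\eqref{eq:cover}.

Put $D=2d/m$. On the orthogonal complement of the constant vectors, all eigenvalues of $L_{G'}$ are within $3\eta D$ of $D$. Hence, for disjoint sets $X$ and $Y$, the quantity $e_{G'}(X,Y)=-\one_X^TL_{G'}\one_Y$ is within $3\eta D\sqrt{|X||Y|}$ of $D|X||Y|/n$. This gives (E2). If $X$ violates (E1) and $Y$ is its set of outside neighbours, then
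$$
\Big(1-\frac1{2C}-3\eta\Big)D|X|\leq\one_X^TL_{G'}\one_X=e_{G'}(X,Y)\leq\Big(\frac12+3\eta\sqrt C\Big)D|X|,
$$
which is false. So $G'$ is Hamiltonian.
\end{proof}

\section{Further remarks}\label{sec:rem}

\begin{itemize}
\item[1)] The constant $\mu$ that comes out of the proof is extremely small. The method needs this slack, and it says nothing about the Ryser--Brualdi--Stein conjecture. The best constant in Theorem~\ref{thm:main} is at most $2$, and it would be interesting to determine it.

\item[2)] In Theorem~\ref{thm:conflicts}, the constant $\mu$ depends on the rank $r$. We do not know whether it can be chosen independently of $r$.

\item[3)] The switching method of~\cite{CP} also bounds from below the proportion of perfect matchings that are conflict-free. Our argument gives no such bound. For a $k$-conducting regular bipartite graph with parts of size $n$, is this proportion at least $e^{-cn}$, where $c\to0$ as $\mu\to0$?

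\item[4)] Theorem~\ref{thm:ham} provides one Hamilton cycle. It is natural to ask whether, for even $d$, the same hypotheses give a decomposition into conflict-free Hamilton cycles.
\end{itemize}

\end{document}
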